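\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Th}{\operatorname{Th}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}

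\title{Twisted non-abelian Poincar\'e duality for arbitrary base rings and arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klang's twisted non-abelian Poincar\'e duality identifies the factorization homology of the Thom spectrum of an $n$-fold loop map $\Omega^nX\to BGL_1(R)$ with a Thom spectrum over $\Map_c(M,X)$. It assumes that $R$ is commutative and that $X$ is $(n-1)$-connected. We remove both assumptions. First, we prove the duality over any $E_n$-ring $R$, with twists given by strongly graded $E_n$-algebras. For connective algebras and $n\geq2$, strong grading is also necessary. Second, we prove it for every space $X$, with the base point replaced by a space of base points $Y\to X$, such as the $(n-1)$-skeleton. For spherical fibrations, this form of the duality holds on all manifolds exactly when $Y\to X$ is $(n-1)$-connected. Neither result needs a framing. One of the resulting theories distinguishes $S^n$ from every homotopy sphere that does not bound a parallelizable manifold. We also extend Klang's formula for $E_n$ Hochschild cohomology to arbitrary base rings.
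\end{abstract}

\section{Introduction}

In this paper, we examine which hypotheses twisted non-abelian Poincar\'e duality needs. The untwisted theorem of Segal, Salvatore and Lurie \cite{Seg,Sal,HA} says that $\int_M\Omega^nX\simeq\Map_c(M,X)$ for a framed $n$-manifold $M$ and an $(n-1)$-connected pointed space $X$. Given also a commutative ring spectrum $R$ and a pointed map $f\colon X\to B^{n+1}GL_1(R)$, Klang \cite[Theorems 3.4 and 4.2]{Kla} proves that
\begin{equation}\label{eq-klang}
\int_M\Th(\Omega^nf)\simeq\Map_c(M,X)^{\phi(f)},
\end{equation}
where $\phi(f)$ is obtained by integrating $f$ over $M$.

One would like to drop both restrictions. The Thom spectrum is an $E_n$-ring as soon as $R$ is $E_{n+1}$ \cite{ABG,AB}, and crossed products can be formed over rings that are only $E_n$. The right side of \eqref{eq-klang} makes sense for all $X$, and natural targets such as classifying spaces of groups are seldom highly connected.

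Neither restriction can simply be deleted. If $R$ is not commutative, there is in general no integration map $\int_MBGL_1(R)\to BGL_1(R)$. If $X$ is not highly connected, there may be no $E_n$-ring at all that can stand on the left of \eqref{eq-klang}. For example, take $n\geq2$, $X=BC_2$, $R=\Sph$ and $f$ trivial. The case $M=\R^n$ forces the ring to be $\Sph$, and then the formula fails for the torus.

\paragraph{Previous work.}
Klang's theorem generalizes results of Blumberg--Cohen--Schlichtkrull \cite{BCS} and Schlichtkrull \cite{Sch}. It has been extended to equivariant Thom spectra \cite{HHKWZ,CGKW}, and the $E_\infty$ case has been developed further in \cite{RSV}. These versions retain a commutative base, and their descriptions by mapping spaces retain the connectivity hypothesis. For $n=1$ both restrictions are removed by the character formula of Carmeli--Cnossen--Ramzi--Yanovski \cite{CCRY}. An algebraic forerunner is Lorenz's work \cite{Lor} on the Hochschild homology of strongly graded algebras.

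In higher dimensions, untwisted mapping spaces with less connected targets have been described by Morrison--Walker using blob homology \cite{MW}, and by Gwilliam using covers adapted to supports of positive dimension \cite{Gwi}. See also \cite{AFR}. Formulas that sum a twist over all fields are predicted by Freed--Hopkins--Lurie--Teleman \cite{FHLT}.

\paragraph{Summary of results.}
Let $G$ be a grouplike $E_n$-space, and let $B=(B_g)_{g\in G}$ be an $E_n$-ring graded by $G$, with $B_e=R$. We say that $B$ is \emph{strongly graded} if the maps $B_g\otimes_RB_h\to B_{gh}$ are equivalences. This is automatic when $G$ is connected. An $E_n$-map $f\colon A\to G$ has a Thom spectrum $\Th(f)=\colim_{a\in A}B_{f(a)}$. The usual one arises from $G=BGL_1(R)$. Our first result is the following (Theorem \ref{thm-base} and Proposition \ref{prop-converse}).

\paragraph{Theorem.}
\emph{Let $R$ be an $E_n$-ring, $B$ strongly graded, and $M$ a connected framed $n$-manifold. Then $\int_M\Th(f)$ is the colimit of a local system on $\int_MA$ whose fiber at the image of $a\in A$ is
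$$\Big(\int_{M\setminus D^n}R\Big)\otimes_{\int_{S^{n-1}\times\R}R}B_{f(a)}.$$
If $A$ is grouplike, the base is $\Map_c(M,B^nA)$. Conversely, if $n\geq2$, a connective graded $E_n$-ring for which the natural map identifies these fibers is strongly graded.}

\medskip
In particular, for an $E_{n+1}$-ring $R$, the equivalence \eqref{eq-klang} holds with an explicit map $\phi(f)$ to $BGL_1(\int_MR)$ (Corollary \ref{cor-En+1}). For a general strongly graded ring the fibers need not be equivalent to one another (Example \ref{ex-cp2}).

To treat all targets, we use many base points, as one does in passing from the fundamental group to the fundamental groupoid. A map of pairs $f\colon(X,Y)\to(B^{n+1}GL_1(R),*)$ has a \emph{Thom algebroid} $\Th(f,Y)$. To a disc $D$ and a map $\partial D\to Y$ it assigns the Thom spectrum over the space of extensions $D\to X$. Its factorization homology is a colimit over discs in $M$, and for $Y=*$ it is the left side of \eqref{eq-klang}. Our second result is the following (Theorem \ref{thm-target} and Corollary \ref{cor-sharp}).

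\paragraph{Theorem.}
\emph{Let $R$ be an $E_{n+1}$-ring and $X$ any space. Let $M$ be a compact framed $n$-manifold with a map $\partial M\to Y$. If $Y\to X$ is $(n-1)$-connected, then
$$\int_M\Th(f,Y)\simeq\Map_\partial(M,X)^{\phi(f)}.$$
For $R=\Sph$, the comparison map is an equivalence for all such $M$ only if $Y\to X$ is $(n-1)$-connected.}

\medskip
Every map $X\to B^{n+1}GL_1(R)$ is null on the $(n-1)$-skeleton, so the theorem applies to every target and every twist. In the body of the paper both theorems are proved without framings, and the second allows strongly graded twists over an $E_n$-ring that varies over $X$. As an application, we find a Thom algebroid that detects all homotopy spheres outside $bP_{n+1}$ (Proposition \ref{prop-spheres}). Finally, Theorem \ref{thm-thc} extends \cite[Theorem 5.7]{Kla} to an equivalence
$$THC_{E_n}(\Th(f);N)\simeq THC_{E_n}(R;N)^{h\Omega X}.$$

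When $A$ is not grouplike, our base space is $\int_MA$, as it is in \cite{Kla}. We do not study its relation to the mapping space; for that question see \cite{Mil}.

\paragraph{Methods.}
We form factorization homology in the category of parametrized objects, so that the problem becomes the identification of fibers. For the first theorem we combine excision with a homotopical version of Dade's theorem on strongly graded rings \cite{Dade}. For the second, we show that a fibration with $(n-2)$-connected fibers over an $n$-manifold has a contractible space of sections with finitely many singularities. The idea of basing non-abelian Poincar\'e duality on such a statement comes from Gaitsgory and Lurie's work on rational maps \cite{Gai,GL}. Our use of boundary conditions on discs follows \cite{MW}, but we neither use nor prove a comparison with blob homology.

\paragraph{Structure of the paper.}
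Section 2 collects facts about parametrized objects and factorization homology. Section 3 treats arbitrary base rings, and Section 4 arbitrary targets. Each of these two sections ends with calculations. Section 5 concerns Hochschild cohomology.

\section{Preliminaries}

We work with $\infty$-categories, so all colimits and tensor products are derived. Manifolds are smooth and $n\geq1$. A map is $k$-connected if its homotopy fibers are $(k-1)$-connected, and a space is $(-1)$-connected if it is nonempty. We fix a presentably symmetric monoidal $\infty$-category $\V$ with unit $\one$. The main examples are spectra and modules over a commutative ring spectrum.

\subsection{Parametrized objects and the Thom functor}

An object of $\Par(\V)$ is a pair $(Z,P)$ of a space and a functor $P\colon Z\to\V$. A morphism $(Z,P)\to(Z',P')$ is a map $u\colon Z\to Z'$ together with a map $P\to u^*P'$. It is \emph{cartesian} if the latter is an equivalence. The category $\Par(\V)$ is presentable \cite[Section 10]{GHN}. Its tensor product $(Z\times Z',P\boxtimes P')$ preserves colimits in each variable. It also preserves cartesian morphisms, so algebras and modules can be pulled back along maps of algebras and modules in spaces. The two functors
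$$(Z,P)\mapsto Z,\qquad (Z,P)\mapsto\Th(Z,P)=\colim_ZP$$
are symmetric monoidal and preserve colimits.

A diagram $\mathcal I\to\Par(\V)$ amounts to a left fibration $\cE\to\mathcal I$ and a functor $P\colon\cE\to\V$. Its colimit has base $|\cE|$, and its fiber at $z$ is
\begin{equation}\label{eq-fiber}
\colim\big(\cE_z\to\cE\xrightarrow{P}\V\big),
\end{equation}
where $\cE_z$ is the homotopy fiber of $\cE\to|\cE|$.

\begin{lem}\label{lem-colim}
Let $(Z_i,P_i)$ be a diagram indexed by $\mathcal I$.
\begin{enumerate}
\item[(a)] If all its morphisms are cartesian, then so are the maps to the colimit.
\item[(b)] If $Z_i$ is constant and $\mathcal I$ is weakly contractible, then the colimit is formed fiberwise.
\item[(c)] If $\mathcal I=\mathbb N$, then the fiber of the colimit at the image of $z\in Z_0$ is $\colim_i(P_i)_z$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $P$ factors through $|\cE|$, so it is constant on $\cE_z$. This category is weakly contractible, because colimits of spaces commute with pullback. In (b) and (c), the point $z$ gives a functor $\mathcal I\to\cE_z$. In (b) it is an equivalence. In (c) it is cofinal, because path spaces commute with sequential colimits.
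\end{proof}

\subsection{Factorization homology}

Let $\theta$ be a map from a space to $BO(n)$. An $E_n^\theta$-algebra is a symmetric monoidal functor on finite disjoint unions of $\theta$-framed copies of $\R^n$. Its factorization homology is a symmetric monoidal functor on $\theta$-framed $n$-manifolds and embeddings. If $M$ has boundary, $\int_M$ refers to the interior. We use the following facts from \cite[Section 3]{AF} and \cite[Section 5.5]{HA}.

The functor $\int_M$ preserves tensor products and geometric realizations of algebras. It commutes with symmetric monoidal functors that preserve sifted colimits. It satisfies excision: a collar gluing $M=M'\cup_{N\times\R}M''$ gives
$$\int_MA\simeq\int_{M'}A\otimes_{\int_{N\times\R}A}\int_{M''}A.$$

A \emph{multidisc} in $M$ is a finite, possibly empty, disjoint union $U$ of smoothly embedded closed $n$-discs in the interior of $M$. Write $U\leq U'$ if each component of $U$ is a component of $U'$ or lies in the interior $\mathring U'$. This defines a poset $\cP$, and
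\begin{equation}\label{eq-multidisc}
\int_MA\simeq\colim_{U\in\cP}A(\mathring U).
\end{equation}
Indeed, the multidiscs whose interiors contain a given finite set form a cofiltered poset, so the proof of \cite[Proposition 5.5.2.13]{HA} applies. That proof rests on the following theorem, which we will also use directly.

\begin{thm}[{\cite[Theorem A.3.1]{HA}}]\label{thm-svk}
Let $\{T_U\}$ be an order-preserving family of open subsets of a topological space $T$, indexed by a poset. If $\{U:t\in T_U\}$ is weakly contractible for every $t\in T$, then $\colim_UT_U\to T$ is a weak equivalence.
\end{thm}

By \eqref{eq-multidisc}, factorization homology preserves increasing unions of manifolds. Also, if $A$ is an algebra in spaces and $D$ is a disc in a connected manifold $M$, then $A(\mathring D)\to\int_MA$ is surjective on components. This is because every multidisc can be isotoped into $D$.

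\begin{thm}[{Non-abelian Poincar\'e duality, \cite[Section 4]{AF}}]\label{thm-napd}
A grouplike $E_n^\theta$-space $G$ has a delooping $B^TG$, which is a fibration with pointed $(n-1)$-connected fibers $B^nG$ over the source of $\theta$. There is an equivalence $\int_MG\simeq\Gamma_c(M,B^TG)$, natural in $G$ and in the $\theta$-framed manifold $M$.
\end{thm}

\section{Thom spectra over arbitrary base rings}

In this section, we prove twisted duality over an $E_n^\theta$-algebra $R$. We then show that our hypothesis on the twist is necessary in the connective case.

Let $(H,S)$ be an associative algebra in $\Par(\V)$. Pulling back along the unit $e\in H$ gives an algebra $S_e$ in $\V$, and each $S_h$ is an $S_e$-bimodule.

\begin{defn}\label{def-twisting}
The algebra $(H,S)$ is \emph{strongly graded} if $H$ is grouplike and all the maps $S_h\otimes_{S_e}S_{h'}\to S_{hh'}$ are equivalences.

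A \emph{twisting} is an $E_n^\theta$-algebra $(G,B)$ in $\Par(\V)$ whose underlying associative algebra is strongly graded for each $\theta$-framing of $\R^n$. Its \emph{base ring} is the $E_n^\theta$-algebra $R=B_e$. For an $E_n^\theta$-map $f\colon A\to G$, we write $\Th(f)=\Th(A,f^*B)$. This is an $E_n^\theta$-algebra in $\V$.
\end{defn}

\begin{ex}\label{ex-twistings}
\begin{enumerate}
\item[(a)] If $G$ is connected, then every $E_n^\theta$-algebra $(G,B)$ is a twisting, since the condition holds at $(e,e)$.
\item[(b)] Let $R$ be an $E_n^\theta$-algebra in associative algebras. In the framed case this is an $E_{n+1}$-algebra. Then $GL_1(R)$ is an $E_n^\theta$-algebra in groups, and we may form the $E_n^\theta$-algebra
$$(BGL_1(R),B)=(*,R)\otimes_{(GL_1(R),\one)}(*,\one).$$
Units act by equivalences, so the maps in this bar construction are cartesian. By Lemma \ref{lem-colim}(a), $B$ is the tautological family of free $R$-modules of rank one, and $\Th(f)$ is the usual Thom spectrum.
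\item[(c)] The Picard space of $\V$, with its tautological family, is a twisting with base ring $\one$.
\item[(d)] Let $G'\to G$ be a map of grouplike $E_n$-spaces that is surjective on components. The suspension spectra of its fibers form a twisting.
\end{enumerate}
\end{ex}

\begin{thm}\label{thm-base}
Let $(G,B)$ be a twisting with base ring $R$, and let $M$ be a $\theta$-framed $n$-manifold. Write $\int_M(G,B)=(\int_MG,\cL_M)$.
\begin{enumerate}
\item[(i)] For every $E_n^\theta$-space $A$ and every $E_n^\theta$-map $f\colon A\to G$, the map $\int_M(A,f^*B)\to\int_M(G,B)$ is cartesian. Hence
$$\int_M\Th(f)\simeq\colim\Big(\int_MA\to\int_MG\xrightarrow{\ \cL_M\ }\V\Big).$$
If $A$ is grouplike, this is a colimit over $\Gamma_c(M,B^TA)$.
\item[(ii)] The fiber of $\cL_M$ at the unit is $\int_MR$. If $D\subset M$ is a disc, then the fiber at the image of $g\in G(\mathring D)$ is
$$\Big(\int_{M\setminus D}R\Big)\otimes_{\int_{\partial D\times\R}R}B_g.$$
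For connected $M$, this describes every fiber.
\end{enumerate}
\end{thm}

The proof uses two lemmas. For ordinary rings the first is due to Dade \cite{Dade}.

\begin{lem}\label{lem-dade}
Let $(H,S)$ be an associative algebra with $H$ grouplike. The following are equivalent.
\begin{enumerate}
\item[(a)] It is strongly graded.
\item[(b)] For every left module $(Z,Q)$, all the maps $\mu_{h,z}\colon S_h\otimes_{S_e}Q_z\to Q_{hz}$ are equivalences.
\item[(c)] A map of left modules $(H,Q)\to(H,Q')$ over the identity of the left $H$-space $H$ is an equivalence as soon as it is one at $e$.
\end{enumerate}
The same holds with right modules. Moreover, these conditions hold if there are algebra maps $(H_i,S_i)\to(H,S)$, with strongly graded sources, whose images generate $\pi_0H$.
\end{lem}

\begin{proof}
Assume (a). By associativity, the composite
$$S_h\otimes_{S_e}S_{h^{-1}}\otimes_{S_e}Q_{hz}\xrightarrow{\ 1\otimes\mu_{h^{-1},hz}\ }S_h\otimes_{S_e}Q_z\xrightarrow{\ \mu_{h,z}\ }Q_{hz}$$
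is an equivalence. So every $\mu_{h,z}$ has an $S_e$-linear section. The first arrow therefore has both a section and a retraction, and both arrows are equivalences. This proves (b). Condition (b) clearly implies (a) and (c).

Assume (c), and let $o\colon H\to Z$ be the orbit map of $z$. The map $(H,S\otimes_{S_e}Q_z)\to(H,o^*Q)$ is an equivalence at $e$, hence everywhere. This is (b). The statement for right modules follows because (a) is symmetric.

For the last assertion, take a map as in (c). By (b) for $S_i$, the set of $z\in\pi_0H$ at which it is an equivalence is stable under left multiplication by $\pi_0H_i$. It contains $e$, so it is all of $\pi_0H$.
\end{proof}

\begin{lem}\label{lem-tensor}
Let $(H,S)$ be strongly graded, with a right module $(Z,P)$ and a left module $(Z',Q)$. The fiber of $P\otimes_SQ$ at the image of $(z,z')$ is $P_z\otimes_{S_e}Q_{z'}$.

Let $S_1\to S$ be a cartesian map of algebras, whose source need not have a grouplike base. Let $P_1\to P$ and $Q_1\to Q$ be cartesian maps of $S_1$-modules. Then $P_1\otimes_{S_1}Q_1\to P\otimes_SQ$ is cartesian.
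\end{lem}

\begin{proof}
Put $T=(*,S_e)=(*,(S_1)_e)$. By Lemma \ref{lem-colim}(b), tensor products over $T$ are formed fiberwise over the product of the bases. By Lemma \ref{lem-dade}, the maps
$$P\otimes_TS\to P,\qquad S\otimes_TS\to S,\qquad S\otimes_TQ\to Q$$
are cartesian. The corresponding maps for $P_1$, $S_1$, $Q_1$ agree with these on fibers, so they are cartesian too.

Resolving $Q_1$ by means of the monad $S_1\otimes_T-$ gives
$$P_1\otimes_{S_1}Q_1\simeq\big|\,P_1\otimes_TS_1^{\otimes_T\bullet}\otimes_TQ_1\,\big|.$$
The face maps are cartesian, and hence so are the degeneracies. By Lemma \ref{lem-colim}(a), the map $P_1\otimes_TQ_1\to P_1\otimes_{S_1}Q_1$ is cartesian. The same holds without subscripts, which is the first claim.

It follows that the composite $P_1\otimes_TQ_1\to P\otimes_TQ\to P\otimes_SQ$ is cartesian. It factors through the cartesian map $P_1\otimes_TQ_1\to P_1\otimes_{S_1}Q_1$, which is surjective on components of the bases. This gives the second claim.
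\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-base}]
For any collar $N\times\R$, the algebra $\int_{N\times\R}(G,B)$ is strongly graded. To see this, choose an open disc $D_i$ in each component of $N$. The strongly graded algebras $\int_{D_i\times\R}(G,B)$ map to it, and their images generate the monoid $\pi_0\int_{N\times\R}G$. This monoid is therefore a group, and Lemma \ref{lem-dade} applies.

Call a manifold \emph{good} if the map in (i) is cartesian for each of its $\theta$-framings. Finite disjoint unions of copies of $\R^n$ are good by definition. By excision and Lemma \ref{lem-tensor}, a collar gluing $M'\cup_{N\times\R}M''$ is good if $M'$, $M''$ and $N\times\R$ are.

Splitting $S^k$ along its equator shows, by induction on $k$, that $S^k\times\R^{n-k}$ is good. Attaching a handle is a collar gluing with $\R^n$ along such a manifold, or along the empty one. So the interior of every compact manifold is good. Every manifold is an increasing union of these, and is good by Lemma \ref{lem-colim}(c). The rest of (i) follows from Theorem \ref{thm-napd} and the fact that $\Th$ commutes with $\int_M$.

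For (ii), take $A=*$. Then $\int_M(*,R)=(*,\int_MR)$, so (i) identifies the fiber at the unit, for every manifold. Now decompose $M$ along $\partial D\times\R$ and apply the first claim of Lemma \ref{lem-tensor} at $(e,g)$.
\end{proof}

\begin{cor}\label{cor-En+1}
Let $R$ be an $E_n^\theta$-algebra in associative algebras, and let $f\colon A\to BGL_1(R)$ be an $E_n^\theta$-map. Then $\int_M\Th(f)$ is the Thom spectrum of
$$\phi(f)\colon\int_MA\to\int_MBGL_1(R)\simeq B\int_MGL_1(R)\to BGL_1\Big(\int_MR\Big).$$
\end{cor}

\begin{proof}
Factorization homology commutes with the bar construction in Example \ref{ex-twistings}(b). So $\cL_M$ is the family associated to the action of $\int_MGL_1(R)$ on $\int_MR$.
\end{proof}

\begin{rem}\label{rem-PT}
Let $R$ be commutative and let $\V$ be the category of $R$-modules. Then $\int_MR=R$, and the corollary is Klang's theorem.

In this case the twist has a simple description on any closed $M$. For $G=BGL_1(R)$, the fibers of $B^TG$ are $\Omega^\infty(S^{T_xM}\wedge bgl_1R)$. A section is thus a map $M^{-TM}\to bgl_1R$, and $\int_MG\to G$ is composition with the Pontryagin--Thom class $\Sph\to M^{-TM}$. Indeed, the Pontryagin--Thom construction is compatible with inclusions of open subsets and gives the sum map on multidiscs, so this follows from \eqref{eq-multidisc}.
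\end{rem}

We now prove the converse. A single manifold and a single homotopy group suffice.

\begin{prop}\label{prop-converse}
Let $n\geq2$. Let $(G,B)$ be an $E_n$-algebra in parametrized spectra, with $G$ grouplike and every $B_g$ connective. Put $R=B_e$, and give $M=S^1\times\R^{n-1}$ the product framing. If $\int_MR\to(\cL_M)_e$ is surjective on $\pi_0$, then $(G,B)$ is a twisting.
\end{prop}

\begin{proof}
Here $\int_M$ is the cyclic bar construction, and $\int_MG\simeq LBG$. The space $G^{k+1}$ of $k$-simplices is the space of loops in $BG$ that send $k+1$ marked points to the base point. Its homotopy fiber over the constant loop is again $G^{k+1}$, mapping to it by
$$(g_0,\dots,g_k)\mapsto(g_0^{-1}g_1,\dots,g_k^{-1}g_0).$$
By \eqref{eq-fiber}, $(\cL_M)_e$ is the cyclic bar construction of the spectral category with objects $g\in G$ and morphism spectra $B_{g^{-1}h}$. Let $\mathcal C$ be its homotopy category. Since these spectra are connective,
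$$\pi_0(\cL_M)_e=\Big(\bigoplus_g\mathcal C(g,g)\Big)\Big/(xy-yx).$$
The image of $\pi_0\int_MR$ is the image of $\mathcal C(e,e)$. Because $n\geq2$, the ring $\pi_0R$ is commutative and $\mathcal C$ is $\pi_0R$-linear. Every endomorphism ring is $\pi_0R$.

Let $I_g\subset\mathcal C(g,g)$ be the ideal of sums of endomorphisms that factor through $e$. Suppose that $I_g$ lies in a maximal ideal, with residue field $\kappa$. In $\mathcal C\otimes_{\pi_0R}\kappa$, the objects $g$ and $e$ are not isomorphic.

Let $x$ and $y$ be morphisms of $\mathcal C\otimes_{\pi_0R}\kappa$ in opposite directions. If the scalar $xy$ is nonzero, then $y(xy)=(yx)y$ shows that $yx$ is the same scalar. Hence $xy=yx$ in $\kappa$ always, and both vanish unless $x$ is invertible. We therefore get a homomorphism $\pi_0(\cL_M)_e\to\kappa$ by sending an endomorphism of $h$ to its residue if $h\cong g$ over $\kappa$, and to zero otherwise. It is nonzero and vanishes on $\mathcal C(e,e)$. This contradicts surjectivity.

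So $1\in I_g$ for all $g$. For each $g$ we can then write $1=\sum x_iy_i$ with $x_i\in\pi_0B_g$ and $y_i\in\pi_0B_{g^{-1}}$. For every module $(G,Q)$, these classes make $Q_g$ a natural retract of a finite sum of copies of $Q_e$. This gives condition (c) of Lemma \ref{lem-dade}.
\end{proof}

\subsection{Calculations}

Filtering $\int_MA$ by skeleta gives a spectral sequence of Leray--Serre type.

\begin{cor}
For a twisting in spectra there is a spectral sequence
$$E^2_{s,t}=H_s\Big(\int_MA;\pi_t\cL_M\Big)\Longrightarrow\pi_{s+t}\int_M\Th(f),$$
with coefficient groups given by Theorem \ref{thm-base}(ii).
\end{cor}

The next example shows that the fibers in Theorem \ref{thm-base} cannot all be replaced by $\int_MR$.

\begin{ex}\label{ex-cp2}
Apply Example \ref{ex-twistings}(d) to $\Omega^2\mathbb{CP}^2\to\Omega^2\mathbb{CP}^\infty=\mathbb Z$, so that $R=\Sigma^\infty_+\Omega^2S^5$. A point of $\int_{T^2}\mathbb Z$ is a line bundle $L$ on the torus. The fiber of $\cL_{T^2}$ there is the suspension spectrum of the space of sections of the sphere bundle of $L^{\oplus3}$.

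Write $L^{\oplus3}=V\oplus\R$. By the Freudenthal theorem and Atiyah duality, this section space has the cohomology of $\Sigma^{-2}(T^2)^V$ through degree $5$. Thus $Sq^2\colon H^3\to H^5$ is nonzero exactly when $\deg L$ is odd. For such $L$, the fiber is not equivalent to $\int_{T^2}R$.
\end{ex}

\section{Thom spectra over arbitrary mapping spaces}

In this section, we allow discs to carry boundary conditions. We show that the resulting factorization homology is unchanged when the space of boundary conditions is changed by an $(n-1)$-connected map. We then deduce twisted duality for all targets.

Let $M$ be a compact $n$-manifold, and let $Y\to M$ be a fibration with a fixed section over $\partial M$. For compact $C\subset M$, write $\Gamma(C,Y)$ for the space of sections over $C$ that agree with the fixed one on $C\cap\partial M$. To a chain $U_0\leq\dots\leq U_k$ in $\cP$, assign the spaces
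$$\Gamma(U_k\setminus\mathring U_0,Y)\qquad\text{and}\qquad\Gamma(M\setminus\mathring U_0,Y).$$
The simplicial operators act by restriction. Sections glue along the $\partial U_i$, so we obtain two Segal spaces over the nerve of $\cP$. We denote the associated $\infty$-categories by $\cB(Y)$ and $\cB_M(Y)$.

An object of $\cB(Y)$ is a multidisc $U$ with a section $b$ over $\partial U$. A morphism is a section over the region between two multidiscs. The category $\cB_M(Y)$ is the left fibration over $\cP$ classified by $U\mapsto\Gamma(M\setminus\mathring U,Y)$. Restriction defines a functor $\cB_M(Y)\to\cB(Y)$.

\begin{defn}
A \emph{coefficient system with objects $Y$} is a functor $\cA\colon\cB(Y)\to\V$. Its factorization homology is
$$\int_M\cA=\colim\big(\cB_M(Y)\to\cB(Y)\xrightarrow{\cA}\V\big).$$
\end{defn}

If the fibers of $Y$ are contractible, both categories are $\cP$, and we recover \eqref{eq-multidisc}. Our examples take disjoint unions to tensor products. A section over the complement of some discs $D_i$ in a disc $D$ then gives a multiplication $\bigotimes_i\cA(D_i,b_i)\to\cA(D,b)$. For $n=1$ this is composition in an enriched category.

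\begin{prop}\label{prop-cofinal}
Let $Y'\to Y$ be an $(n-1)$-connected map of fibrations over $M$, compatible with the sections over $\partial M$. Then $\cB_M(Y')\to\cB_M(Y)$ is cofinal. In particular, restricting a coefficient system from $Y$ to $Y'$ does not change its factorization homology.
\end{prop}

The geometric input is the following extension lemma. We regard $D^q$ as a cube in $\R^q$. Call a subset of $D^q\times W$ \emph{thin} if it is closed and meets each $\{t\}\times W$ in a finite set.

\begin{lem}\label{lem-extend}
Let $W$ be a compact polyhedron of dimension $n$ with a closed subpolyhedron $C$. Let $E\to W$ be a fibration with $(n-2)$-connected fibers. Put $J=(\partial D^q\times W)\cup(D^q\times C)$, and let $\Delta_0\subset\partial D^q\times(W\setminus C)$ be thin.

Then every section of $E$ over $J\setminus\Delta_0$ extends over $(D^q\times W)\setminus\Delta$, for some thin set $\Delta$ with $\Delta\cap J=\Delta_0$.
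\end{lem}

\begin{proof}
Choose a locally finite rectilinear triangulation of the open set $O=(D^q\times W)\setminus\Delta_0$ in which $J\setminus\Delta_0$ is a subcomplex. Let $L$ be the union of this subcomplex and the $(n-1)$-skeleton. Since the fibers are $(n-2)$-connected, the section extends over $L$.

Let $L^*$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices not in $L$. Those simplices have dimensions between $n$ and $n+q$, so $\dim L^*\leq q$. The complement $O\setminus L^*$ deformation retracts onto $L$. Hence the section extends to a section $s$ over $O\setminus L^*$.

It remains to put $L^*$ in general position. For each vertex $v$ of $L^*$, let $\lambda_v$ be its barycentric coordinate in the subdivision, extended by zero to $D^q\times W$. This function is piecewise linear and vanishes on $J$. Let $t(v)\in\R^q$ be the projection of $v$. Choose vectors $\epsilon_v\in\R^q$, one at a time, so that the points $t(v)+\epsilon_v$ are in general position. Take them small enough that
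$$\delta=\sum_v\lambda_v\epsilon_v$$
converges uniformly and has Lipschitz constant at most $1/2$ in the variable $t$.

For each $w$, the map $t\mapsto t+\delta(t,w)$ is then a homeomorphism of $D^q$ that fixes the boundary. So $h(t,w)=(t+\delta(t,w),w)$ is a homeomorphism of $D^q\times W$ over $W$ that fixes $J$. The first coordinate of $h$ is affine and injective on each simplex of $L^*$, because such a simplex has at most $q+1$ vertices.

For $t$ in the interior of $D^q$, the set $h^{-1}(\{t\}\times W)$ is a compact subset of $O$. It meets finitely many simplices of $L^*$, each in at most one point. Therefore the closed set $\Delta=h(\Delta_0\cup L^*)$ is thin, and $s\circ h^{-1}$ is the required section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cofinal}]
We may assume that $Y'\to Y$ is a fibration. Fix an object $(U_0,y)$ of $\cB_M(Y)$. Put $W=M\setminus\mathring U_0$ and $E=y^*Y'$. Then $E\to W$ has $(n-2)$-connected fibers and a section over $\partial M$.

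The category of objects of $\cB_M(Y')$ under $(U_0,y)$ is the left fibration over $\cP_{\geq U_0}$ with fibers $\Gamma(M\setminus\mathring U,E)$. By Quillen's Theorem A \cite[Theorem 4.1.3.1]{HTT}, we must show that
\begin{equation}\label{eq-contractible}
\colim_{U\geq U_0}\Gamma(M\setminus\mathring U,E)\simeq*.
\end{equation}

Let $\widehat E=W\sqcup(E\times(0,\infty))$ be the fiberwise open cone. Give it the coarsest topology for which $E\times(0,\infty)$ is an open subspace and the map to $W\times[0,\infty)$ is continuous. A family of sections of $\widehat E$ is then a continuous function $\rho\geq0$ together with a section of $E$ over $\{\rho>0\}$.

Let $\cR$ be the space of sections of $\widehat E$ that have finitely many zeros and are given over $\partial M$ by $\rho=1$ and the fixed section. We use the compact-open topology, and we allow zeros on $\partial U_0$. For $U\geq U_0$, let $\cR_U\subset\cR$ be the open subset of sections whose zeros lie in $\mathring U$.

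In the situation of Lemma \ref{lem-extend}, a function $\rho\geq0$ on $J$ with zero set $\Delta_0$ extends to a function with zero set $\Delta$. To see this, extend it by zero on $\Delta$, apply Tietze's theorem, and add the distance to $J\cup\Delta$. So the lemma with $C=\partial M$ shows that every map $\partial D^q\to\cR$ extends over $D^q$. Hence $\cR$ is weakly contractible. The lemma with $C=M\setminus\mathring U$ shows in the same way that restriction
$$\cR_U\to\Gamma(M\setminus\mathring U,E\times(0,\infty))\simeq\Gamma(M\setminus\mathring U,E)$$
is a weak equivalence. It is natural in $U$.

Finally, fix a point of $\cR$, with zero set $F$. The poset of $U\geq U_0$ with $F\subset\mathring U$ is cofiltered. Arbitrarily small members are obtained by slightly enlarging the components of $U_0$ that meet $F$, and adding small discs around the other points of $F$. Theorem \ref{thm-svk} now gives $\colim_U\cR_U\simeq\cR\simeq*$, which is \eqref{eq-contractible}.
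\end{proof}

\medskip
\textbf{Construction.} Let $X\to M$ be any fibration, and let $\theta$ be the composite $X\to M\to BO(n)$. A section of $X$ over an open subset of $M$ is a $\theta$-framing of that subset. Let $(G,B)$ be a twisting for this $\theta$; its base ring $R$ may thus vary over $X$.

Let $f$ be a section of $B^TG\to X$. Let $Z(f)\to X$ be the fibration whose fiber at $x$ consists of the paths from $f(x)$ to the base point. Finally, choose a fibration $Y\to Z(f)$ and a section of $Y$ over $\partial M$. The latter also fixes boundary values for sections of $X$ and $Z(f)$.

By Section 2.1, the functor $\int_{(-)}(G,B)$ corresponds to a left fibration $\cE$ over the category of $\theta$-framed manifolds, together with a functor $\cL\colon\cE\to\V$. By Theorem \ref{thm-napd}, an object of $\cE$ is a $\theta$-framed manifold with a compactly supported section of $B^TG$.

Define $\cF$ in the same way as $\cB(Y)$, now assigning to $U_0\leq\dots\leq U_k$ the space of sections $g$ of $X$ over $U_k$ with a lift to $Y$ over $U_k\setminus\mathring U_0$. The restriction functor $\cF\to\cB(Y)$ is a left fibration. Its fiber over $(U,b)$ is the space $\Gamma_b(U,X)$ of sections of $X$ that extend the image of $b$.

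The lift to $Y$ provides a nullhomotopy of $g^*f$ outside $\mathring U_0$. So $(U,g)\mapsto(\mathring U,g,g^*f)$ defines a functor $\cF\to\cE$.

\begin{defn}
The \emph{Thom algebroid} $\Th(f,Y)$ is the left Kan extension of $\cF\to\cE\xrightarrow{\cL}\V$ along $\cF\to\cB(Y)$. Thus
$$\Th(f,Y)(U,b)=\colim_{g\in\Gamma_b(U,X)}\cL(\mathring U,g,g^*f).$$
\end{defn}

The value on a multidisc is the tensor product of the values on its components. For a single disc, the indexing space is either empty or equivalent to the $n$-fold loop space of a fiber of $X$.

\begin{thm}\label{thm-target}
If $Y\to Z(f)$ is $(n-1)$-connected, then the inclusions of multidiscs in $M$ induce an equivalence
$$\int_M\Th(f,Y)\simeq\colim_{g\in\Gamma(M,X)}\cL(\mathring M,g,g^*f).$$
The terms on the right are the factorization homologies of $R$ described in Theorem \ref{thm-base}(ii). If $G$ is connected, it suffices that $Y\to X$ be $(n-1)$-connected.
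\end{thm}

\begin{proof}
Put $\cF_M=\cF\times_{\cB(Y)}\cB_M(Y)$. Left Kan extension along a left fibration is computed fiberwise, so it commutes with pullback. Hence
$$\int_M\Th(f,Y)\simeq\colim_{\cF_M}\cL.$$
By gluing along $\partial U$, an object of $\cF_M$ is a multidisc $U$, a section $g\in\Gamma(M,X)$, and a lift of $g$ to $Y$ over $M\setminus\mathring U$. Thus $\cF_M$ maps to the space $\Gamma(M,X)$. Its fiber over $g$ is $\cB_M(g^*Y)$, where $g^*Y\to M$ is the fibration of lifts of $g$. We obtain
$$\int_M\Th(f,Y)\simeq\colim_{g\in\Gamma(M,X)}\ \colim_{\cB_M(g^*Y)}\cL.$$
The inclusions $U\subset M$ map the inner colimit to $\cL(\mathring M,g,g^*f)$, naturally in $g$. It suffices to show that this map is an equivalence for each $g$.

The functor $\cL$ on $\cB_M(g^*Y)$ is restricted from $\cB_M(g^*Z(f))$. By Proposition \ref{prop-cofinal}, we may therefore assume that $Y=Z(f)$. Give $M$ the $\theta$-framing $g$, and consider the fiber sequence
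$$\int_UG\to\int_MG\to\Gamma(M\setminus\mathring U,g^*B^TG)$$
supplied by Theorem \ref{thm-napd}, where sections vanish on $\partial M$. The homotopy fiber of the first map over $g^*f$ is the space of nullhomotopies of $g^*f$ over $M\setminus\mathring U$, relative to $\partial M$. This space is $\Gamma(M\setminus\mathring U,g^*Z(f))$.

So $\cB_M(g^*Z(f))$ is the category that appears in \eqref{eq-fiber} for the diagram $U\mapsto\int_U(G,B)$ and the point $g^*f$. By \eqref{eq-multidisc}, the colimit of $\cL$ over it is the fiber of $\int_M(G,B)$ at $g^*f$, as required.

If $G$ is connected, then the fibers of $B^TG$ are $n$-connected, and hence so is the map $Z(f)\to X$. The last assertion follows.
\end{proof}

We now specialize to the setting of \eqref{eq-klang}. Let $R$ be an $E_{n+1}$-ring and $M$ a compact framed manifold. Let $f\colon(X,Y)\to(B^{n+1}GL_1(R),*)$ be a map of pairs of spaces, and use the product fibrations over $M$. Write $\Map_\partial(M,X)$ for the space of maps that extend a given map $\partial M\to Y$. Composition with $f$, followed by Corollary \ref{cor-En+1}, gives
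$$\phi(f)\colon\Map_\partial(M,X)\to\Map_\partial(M,B^{n+1}GL_1(R))\simeq\int_MBGL_1(R)\to BGL_1\Big(\int_MR\Big).$$
For $Y=*$, the Thom algebroid is the functor $U\mapsto\int_U\Th(\Omega^nf)$.

\begin{cor}\label{cor-sharp}
Factor $Y\to X$ as an $(n-1)$-connected map $Y\to X'$ followed by a map $X'\to X$ with $(n-2)$-truncated fibers. Then
$$\int_M\Th(f,Y)\simeq\Map_\partial(M,X')^{\phi(f)}.$$
In particular, the comparison map to $\Map_\partial(M,X)^{\phi(f)}$ is an equivalence if $Y\to X$ is $(n-1)$-connected. If $R=\Sph$ and the comparison map is an equivalence for all $M$ and all boundary values, then $Y\to X$ is $(n-1)$-connected.
\end{cor}

\begin{proof}
A map from $D^n$ to $X$ with a lift to $X'$ over $S^{n-1}$ has a contractible space of lifts to $X'$ extending the given one. So $(X',Y)$ and $(X,Y)$ have the same Thom algebroid. Apply Theorem \ref{thm-target} to $(X',Y)$.

For the converse, $H_0(-;\mathbb F_2)$ of the Thom spectrum of a spherical fibration is free on the components of the base. So $\Map_\partial(M,X')\to\Map_\partial(M,X)$ is bijective on components. Take $M=T^{n-j}\times D^j$ for $0\leq j\leq n$, with constant boundary values in $Y$. The mapping space $\Map(T^{n-j},\Omega^jX)$ retracts naturally onto $\Omega^jX$. Since $Y$ meets every component of $X'$, it follows that $X'\to X$ is bijective on $\pi_j$ for $j\leq n$ at all base points. Its fibers are $(n-2)$-truncated, so it is an equivalence.
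\end{proof}

\subsection{Calculations}

\begin{ex}
Let $\pi$ be a discrete group and $\omega\in H^3(\pi;\mathbb C^\times)$. Take $n=2$, $R=H\mathbb C$ and $X=B\pi$, and let $Y$ be a wedge of circles indexed by a generating set. The boundary condition on a disc is given by a word in the generators. The Thom algebroid assigns to it a line if the word is trivial in $\pi$, and zero otherwise.

For a closed oriented surface $M$, the group $\pi_*\int_M\Th(\omega,Y)$ is the homology of $\Map(M,B\pi)$ with coefficients in the transgression of $\omega$. For finite $\pi$ this is the state space of twisted Dijkgraaf--Witten theory. The ordinary Thom spectrum of $\Omega^2\omega$ is just $H\mathbb C$.
\end{ex}

The twist also depends on the smooth structure of $M$. Presheaves of configuration spaces are known to detect exotic spheres \cite{KK,KKM}. The next result detects them by a single module spectrum.

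\begin{prop}\label{prop-spheres}
Let $n\geq5$. There are a commutative ring spectrum $R$ and a Thom algebroid $\cA$ in $R$-modules, defined on all closed $n$-manifolds, with the following property. For a homotopy $n$-sphere $\Sigma$, the module $R$ is a retract of $\int_\Sigma\cA$ if and only if $\Sigma$ bounds a parallelizable manifold.
\end{prop}

\begin{proof}
Let $Q=\tau_{\leq0}\Sph^{-n}$ and $j=n+2$. Let $R$ be the trivial square-zero extension $\Sph\vee\Sigma^{j-1}Q$. Then $\pi_0R=\mathbb Z$, and $bgl_1R$ has $\Sigma^jQ$ as a summand. By Kan--Thurston \cite{KT}, choose an acyclic map $N\to S^j$ with $N$ aspherical.

Let the fiber of $X\to M$ at $x$ be the product of $N$ and the space of stable framings of $T_xM$. As in Remark \ref{rem-PT}, the composite
$$X^{-TM}\to\Sph^{-n}\wedge N_+\to Q\wedge S^j\to bgl_1R$$
defines a section $f$. Put $\cA=\Th(f,Z(f))$.

Since $\Sigma$ is simply connected, $\Map(\Sigma,N)\simeq N$. So $\Gamma(\Sigma,X)$ is the disjoint union of the spaces $F_\xi\times N$, where $F_\xi$ runs over the components of the space of stable framings of $\Sigma$. The space $\Omega^\infty Q$ is the discrete group $\pi_n\Sph$. By Remark \ref{rem-PT}, the twist on $F_\xi\times N$ is therefore pulled back from the map $S^j\to BGL_1(R)$ given by the framed bordism class
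$$[\Sigma,\xi]\in\pi_n\Sph\subset\pi_{j-1}R.$$
Acyclic maps preserve Thom spectra, so Theorem \ref{thm-target} gives
$$\int_\Sigma\cA\simeq\bigvee_\xi(F_\xi)_+\wedge\operatorname{cofib}\big([\Sigma,\xi]\colon\Sigma^{j-1}R\to R\big).$$

By Kervaire--Milnor \cite{KM}, the classes $[\Sigma,\xi]$ for a fixed orientation form a coset of the image of $J$. This coset contains zero exactly when $\Sigma$ bounds a parallelizable manifold. Reversing the orientation negates it. If some $[\Sigma,\xi]$ vanishes, then $R$ is a retract.

Conversely, a retraction onto $R$ sends the generator of $\pi_0$ indexed by $\xi$ to an integer $d_\xi$ with $d_\xi[\Sigma,\xi]=0$. These integers generate $\mathbb Z$. So the class of $\Sigma$ in the cokernel of $J$ is zero.
\end{proof}

\section{Hochschild cohomology over arbitrary base rings}

In this section, all algebras are framed. For an $E_n$-algebra $T$, put $U(T)=\int_{S^{n-1}\times\R}T$. For a left $U(T)$-module $N$, its $E_n$ Hochschild cohomology is $THC_{E_n}(T;N)=\operatorname{Hom}_{U(T)}(T,N)$; see \cite[Section 3]{Fra}.

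\begin{thm}\label{thm-thc}
Let $(G,B)$ be a twisting with base ring $R$. Let $X$ be an $(n-1)$-connected pointed space, $f\colon\Omega^nX\to G$ an $E_n$-map, and $T=\Th(f)$. Then $\Omega X$ acts on the $U(T)$-module $U(T)\otimes_{U(R)}R$, with homotopy orbits $T$. Consequently, for a left $U(T)$-module $N$ and a right $U(T)$-module $N'$,
$$THC_{E_n}(T;N)\simeq THC_{E_n}(R;N)^{h\Omega X},\qquad N'\otimes_{U(T)}T\simeq\big(N'\otimes_{U(R)}R\big)_{h\Omega X}.$$
\end{thm}

\begin{proof}
Pulling back along $f$, we may assume that $G=\Omega^nX$. Put $(H,S)=\int_{S^{n-1}\times\R}(G,B)$. By Theorem \ref{thm-base} and its proof, this algebra is strongly graded, with $S_e=U(R)$ and $\Th(H,S)=U(T)$. The object $(G,B)$ is a left module over it.

By Theorem \ref{thm-napd}, $H\simeq\Omega\Map(S^{n-1},X)$. Its action on $G$ is the holonomy of the fibration $\Map(D^n,X)\to\Map(S^{n-1},X)$. The base of this fibration is connected, so $G_{hH}\simeq X$.

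Let $F_x$ be the fiber of $G\to G_{hH}$ at $x\in X$. Then $G$ is the colimit over $X$ of the $H$-spaces $F_x$. By Lemma \ref{lem-colim}(a), $(G,B)$ is the colimit of the $(H,S)$-modules $(F_x,B|_{F_x})$. At the base point, $F_x\to G$ is the orbit map of $e$. So Lemma \ref{lem-dade}(b) identifies the corresponding module with $S\otimes_{S_e}R$.

Applying $\Th$ gives the first claim. The two formulas follow by applying $\operatorname{Hom}_{U(T)}(-,N)$ and $N'\otimes_{U(T)}-$.
\end{proof}

When $R$ is the unit of $\V$, we have $THC_{E_n}(R;N)=N$, and this is \cite[Theorem 5.7]{Kla}.

\end{document}
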